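# A short forcing proof of Krivine's theorem on cardinals of sets of reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krivine used classical realizability to show that ZF + DC is consistent with three properties of the reals. They are a strictly increasing multiplicative sequence of cardinals, a strictly decreasing sequence of cardinals, and an atomless Boolean algebra ordered by the cardinals of its initial segments. We obtain all three in one model: add $\aleph_1$ Cohen reals, keep the Boolean algebra they generate, and forget the generating set. The proof uses one involution of the generic and the pigeonhole principle.

## 1. Introduction

Write $X\approx Y$ if there is a bijection from $X$ to $Y$, and $X\prec Y$ if there is an injection but no surjection from $X$ to $Y$. For a family $\mathcal B\subseteq\mathcal P(\omega)$ and $a\in\mathcal B$, put $a\mathcal B=\{b\in\mathcal B: b\subseteq a\}$.

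**Theorem 1** (Krivine [5, Introduction and Theorems 5.5, 5.9]). *If ZF is consistent, then so is ZF + DC together with all of the following.*

**(A)** *There is a sequence $(\mathcal X_n)_{n<\omega}$ of infinite sets of reals such that $\mathcal X_n\prec\mathcal X_{n+1}$ for all $n$, and $\mathcal X_m\times\mathcal X_n\approx\mathcal X_{mn}$ for all $m,n\ge2$.*

**(B)** *There is a sequence $(\mathcal Y_n)_{n<\omega}$ of infinite sets of reals such that $\mathcal Y_{n+1}\prec\mathcal Y_n$ for all $n$.*

**(C)** *There is a family $\mathcal B\subseteq\mathcal P(\omega)$ that contains $\emptyset$ and $\omega$, is closed under intersection, and is an atomless Boolean algebra under inclusion, such that for all $a,b\in\mathcal B$:*

- *if $a\neq\emptyset$, then $a\mathcal B$ is infinite and there is no surjection from $\mathcal B$ onto $a\mathcal B\times a\mathcal B$;*
- *there is a surjection from $b\mathcal B$ onto $a\mathcal B$ if and only if $a\subseteq b$.*

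### Previous proofs

Krivine's proof builds realizability models of a non-extensional set theory; see [7] for an exposition of this framework. It then supplies programs realizing the axioms, dependent choice, an embedding of the relevant sets into the reals, and the non-existence of surjections.

The simplest earlier approach that I know is Karagila's [4]. For (A) he uses a symmetric extension with Cohen reals indexed by the linear order $\omega_1\times\mathbb Q$, together with a general theorem on preserving choice principles. A second symmetric extension treats a different theorem of Krivine [6], which implies (B). Statement (C) is not one of the two theorems reproved there.

The argument for (A) also needs a repair, at least in the arXiv version of December 2019. The sets $A_n$ of [4, §4.2] consist of weakly decreasing step functions from a linear order into $n$, and the product law is derived from the map $(f,f')\mapsto mf+f'$ of $A_n\times A_m$ into $A_{nm}$. This map is not onto. For $m=n=2$, a function that drops from $2$ to $1$ has a remainder modulo $2$ that rises from $0$ to $1$.

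### What is new

We prove (A), (B) and (C) together, as special cases of one statement.

Let $\mathcal B$ be a Boolean subalgebra of $\mathcal P(\omega)$. A *step function* is a function $x:\omega\to\omega$ with finite range whose fibres all lie in $\mathcal B$. Arithmetic and order on step functions are pointwise, and integers are identified with constant functions. For a step function $d\ge1$, put
$$X_d=\{x : x\text{ is a step function and }x(k)<d(k)\text{ for all }k\}.$$

**Theorem 2.** *Add $\aleph_1$ Cohen reals to a model of ZFC, and let $\mathcal B$ be the subalgebra of $\mathcal P(\omega)$ that they generate. The extension has an inner model $N$ of ZF + DC, containing $\mathcal B$ and all reals, in which the following hold for all step functions $d,e\ge1$:*

1. *$X_d\times X_e\approx X_{de}$;*
2. *there is a surjection from $X_d$ onto $X_e$ if and only if $e\le d$.*

The simplification comes from using the whole algebra generated by the Cohen reals. The sets $X_d$ are then already sets of reals, and the product law is division with remainder. Every non-surjection in Theorem 1 follows from a single count. We need no realizability, symmetric systems, preservation theorems or structure on the index set, and only one model.

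Several ingredients are borrowed. The sets $X_n$ are Boolean powers and play the role of Krivine's $\gimel\mathbf n$. Division with remainder and pigeonhole arguments appear in both [5] and [4]. Karagila suggests trying Boolean ultrapowers over something like an interval algebra [4, end of §4.2]; our algebra is free instead. The inner model is defined as in Solovay [8], with one extra parameter. Altering a generic outside a given condition goes back to Cohen [1] and Feferman [2].

We quote only textbook facts [3, Chapters 12–14]: reflection, the forcing theorem, the countable chain condition for Cohen forcing, and the following two statements.

- An automorphism of a dense subset of a forcing, lying in the ground model, carries generics to generics.
- A transitive class is a model of ZF if it is closed under the Gödel operations and each of its subsets is included in one of its elements [3, Theorem 13.9].

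## 2. The model

We force over a countable transitive model $V$ of ZFC. As usual, this gives consistency relative to ZFC, and hence, by Gödel, relative to ZF.

The conditions are the finite partial functions from $\omega\times\omega_1$ to $2$. We identify the generic filter with its union, a matrix $g:\omega\times\omega_1\to2$. Its *rows* are $g_k=g(k,\cdot)$. Its *columns* are the Cohen reals $c_\alpha=\{k:g(k,\alpha)=1\}$. Since conditions are finite, genericity gives two facts.

**(G1)** For every finite $F\subseteq\omega_1$, every pattern $u\in2^F$ equals $g_k{\restriction}F$ for some $k$.

**(G2)** For every finite set of rows, infinitely many columns are $0$ in all those rows.

Let $\mathcal B$ be the Boolean algebra generated by the columns. Say that a finite set $F\subseteq\omega_1$ *determines* a function $x:\omega\to\omega$ if $x(k)$ depends only on $g_k{\restriction}F$. The step functions are exactly the functions determined by some finite set. In particular they are closed under all pointwise operations.

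If $F$ determines $x$ and $u\in 2^F$, write $x[u]$ for the value of $x$ at the rows with pattern $u$. Such rows exist by (G1). The table $u\mapsto x[u]$ is finite, so it lies in $V$.

Call a set *definable* if it is definable in $V[g]$ from $\mathcal B$ and an $\omega$-sequence of ordinals. As with ordinal definability, reflection makes this a first-order notion: it is equivalent to being so definable in some rank-initial segment of $V[g]$. Let $N$ be the class of hereditarily definable sets.

**Lemma 3.** *$N$ is a model of ZF + DC containing $\mathcal B$ and all reals, and it is closed under $\omega$-sequences in $V[g]$.*

*Proof.* Work in $V[g]$. Given an $\omega$-sequence of definable sets, choose for each term a rank, a formula number and a sequence of ordinals that define it. All these data merge into one $\omega$-sequence of ordinals, so the given sequence is definable. Likewise, a set defined from finitely many definable sets is definable. Hence the transitive class $N$ is closed under $\omega$-sequences and under the Gödel operations.

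For each ordinal $\theta$, the set of elements of $N$ of rank below $\theta$ is definable from $\theta$ and $\mathcal B$, so it lies in $N$. Therefore $N$ satisfies ZF.

Every instance of DC in $N$ has a solution in $V[g]$. This solution is an $\omega$-sequence of elements of $N$, so it lies in $N$. Finally, $N$ contains every function $\omega\to\omega$, hence every subset of $\omega$, hence the definable set $\mathcal B$. ∎

The sets $X_d$ are defined from $\mathcal B$ alone, without reference to $g$. So they, and the map $d\mapsto X_d$, belong to $N$ and are the same there as in $V[g]$.

## 3. Swapping two patterns

The next lemma is the heart of the proof. It says that, once countably many columns are held fixed, $f(x)$ cannot distinguish two patterns that $x$ does not distinguish.

**Lemma 4.** *For every function $f\in N$, the following holds for all sufficiently large $\delta<\omega_1$. Suppose that $f(x)=y$, where $x$ and $y$ are step functions determined by a finite set $F$. If $u,v\in2^F$ agree on $F\cap\delta$ and $x[u]=x[v]$, then $y[u]=y[v]$.*

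*Proof.* Choose a formula $\varphi$ and an $\omega$-sequence of ordinals $s$ such that $\varphi(\cdot,\cdot,s,\mathcal B)$ defines the graph of $f$ in $V[g]$. Let $\dot s$ be a name for $s$ that is forced to be an $\omega$-sequence of ordinals. In $V$, choose for each $i<\omega$ a maximal antichain of conditions deciding $\dot s(i)$. These antichains are countable. Let $\delta<\omega_1$ be any ordinal above all the columns that they mention. Then $\dot s^h=s$ for every generic matrix $h$ that has the same columns as $g$ below $\delta$.

Now let $x,y,F,u,v$ be as in the statement. Take names $\dot x,\dot y,\dot{\mathcal B}$ such that, for every generic matrix $h$,
$$\dot x^h(k)=x[h_k{\restriction}F],\qquad \dot y^h(k)=y[h_k{\restriction}F],$$
and $\dot{\mathcal B}^h$ is the algebra generated by the columns of $h$. Some condition $p\subseteq g$ forces $\varphi(\dot x,\dot y,\dot s,\dot{\mathcal B})$. By (G2), pick a column $\gamma\notin F$ in which $g$ is $0$ at every row mentioned by $p$.

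Define a matrix $h$ from $g$ by this rule:

> In each row with a $1$ in column $\gamma$, replace the pattern on $F$ by $v$ if it is $u$, and by $u$ if it is $v$. Change nothing else.

The rule is its own inverse. It defines in $V$ an order automorphism of the dense set of conditions whose domain is a rectangle $R\times H$ with $F\cup\{\gamma\}\subseteq H$. So $h$ is generic and $V[h]=V[g]$. Moreover:

- $p\subseteq h$, because the rows mentioned by $p$ are unchanged.
- $\dot s^h=s$, because $u$ and $v$ agree on $F\cap\delta$, so the columns below $\delta$ are unchanged.
- $\dot{\mathcal B}^h=\mathcal B$, because column $\alpha$ of either matrix is a Boolean combination of the columns of the other indexed by $F\cup\{\gamma,\alpha\}$.
- $\dot x^h=x$, because $x[u]=x[v]$.

By the forcing theorem applied to $h$, the statement $\varphi(x,\dot y^h,s,\mathcal B)$ holds in $V[h]=V[g]$. Hence $\dot y^h=f(x)=y$.

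By (G1), some row $k$ has $g(k,\gamma)=1$ and $g_k{\restriction}F=u$. Then $h_k{\restriction}F=v$, and
$$y[v]=\dot y^h(k)=y(k)=y[u].\qquad\blacksquare$$

## 4. Proof of Theorem 2

For (1), the map $(x,y)\mapsto x+dy$ is a bijection from $X_d\times X_e$ onto $X_{de}$, with inverse $z\mapsto(z\bmod d,\lfloor z/d\rfloor)$. For (2), if $e\le d$, then $X_e\subseteq X_d$ and $x\mapsto x\bmod e$ maps $X_d$ onto $X_e$. All these maps are defined in $N$.

Conversely, suppose that $f\in N$ maps $X_d$ onto $X_e$. Take $\delta$ as in Lemma 4, so large that a finite subset of $\delta$ determines $d$ and $e$. Choose $A\subseteq\omega_1\setminus\delta$ of size $\max_k e(k)$, and put
$$y(k)=\Big(\sum_{\alpha\in A}g(k,\alpha)\Big)\bmod e(k).$$
Then $y\in X_e$, so $y=f(x)$ for some $x\in X_d$. Choose a finite $F\supseteq A$ such that $F$ determines $x$ and $y$, and $F\cap\delta$ determines $d$ and $e$.

Fix $k$, and let $U$ be the set of patterns $u\in2^F$ that agree with $g_k$ on $F\cap\delta$. At a row with such a pattern, $d$ and $e$ take the values $d(k)$ and $e(k)$. So for $u\in U$,
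$$x[u]<d(k)\qquad\text{and}\qquad y[u]=\Big(\sum_{\alpha\in A}u(\alpha)\Big)\bmod e(k).$$
Thus $x[u]$ takes at most $d(k)$ values on $U$. The entries of $u$ on $A$ are unconstrained, so $y[u]$ takes exactly $e(k)$ values on $U$. By Lemma 4, $y[u]$ is a function of $x[u]$ on $U$. Therefore $e(k)\le d(k)$. ∎

## 5. Proof of Theorem 1

We show that (A), (B) and (C) hold in $N$. ZF provides injections of $\omega^\omega$ into $\mathcal P(\omega)$ and into $\mathbb R$, so the sets $X_d$ count as sets of reals in either sense. Write $1_a$ for the characteristic function of $a$.

**(C).** Let $a\in\mathcal B$ be nonempty, let $F$ determine $1_a$, and take $\alpha\notin F$. By (G1), $\emptyset\ne a\cap c_\alpha\ne a$. So $\mathcal B$ is atomless, and $a\mathcal B$ is infinite for every $a\neq\emptyset$.

The map $b\mapsto1_b$ identifies $a\mathcal B$ with $X_{1+1_a}$, and in particular $\mathcal B$ with $X_2$. By Theorem 2(2), $b\mathcal B$ maps onto $a\mathcal B$ exactly when $1+1_a\le1+1_b$, that is, when $a\subseteq b$.

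By Theorem 2(1), $a\mathcal B\times a\mathcal B\approx X_{(1+1_a)^2}$. If $a\ne\emptyset$, then $(1+1_a)^2$ takes the value $4$, so $X_2$ does not map onto this set.

**(A) and (B).** Put $a_n=c_0\cap\dots\cap c_n$. The sequence $(a_n)_{n<\omega}$ lies in $N$ by Lemma 3, and $\omega\supsetneq a_0\supsetneq a_1\supsetneq\cdots$ by (G1). Let $\mathcal Y_n=X_{1+1_{a_n}}$, an infinite set.

If $e\le d$ and $e\ne d$, then $X_e\subseteq X_d$, so $X_e\prec X_d$ by Theorem 2(2). Hence
$$\cdots\prec\mathcal Y_2\prec\mathcal Y_1\prec\mathcal Y_0\prec X_2\prec X_3\prec X_4\prec\cdots.$$
This proves (B). For (A), take $\mathcal X_0=\mathcal Y_1$, $\mathcal X_1=\mathcal Y_0$, and $\mathcal X_n=X_n$ for $n\ge2$. The product law is Theorem 2(1). ∎

## 6. Two remarks

**No well-orderings.** If $d$ is not identically $1$, then $X_d$ is infinite and, by Theorem 2, does not map onto its own square. So in $N$ it is not well-orderable, and in particular it is uncountable. It follows that $\mathbb R$ is not well-orderable in $N$.

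**More choice.** Karagila [4] also considers $\mathrm{DC}_\kappa$ in place of DC. Our proof gives all of Theorem 1 with $\mathrm{DC}_\kappa$, for any infinite cardinal $\kappa$ of $V$. Use $\kappa^+$ columns, and allow $\kappa$-sequences of ordinals in the definition of $N$. The proof of Lemma 3 shows that $N$ is closed under $\kappa$-sequences, so it satisfies $\mathrm{DC}_\kappa$. In Lemma 4 there are now $\kappa$ countable antichains, and the columns they mention are bounded below $\kappa^+$. Nothing else changes.
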